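\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\CP{\mathbb{CP}}
\def\P{\mathcal{P}}
\def\K{\mathcal{K}}
\def\CK{\mathcal{CK}}
\def\a{\alpha}
\def\g{\gamma}
\def\s{\sigma}
\def\o{\omega}

\begin{document}

\title[Killing tensors in cohomogeneity two]{Killing tensors on manifolds with a torus action of cohomogeneity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Killing tensors of all ranks on a complete Riemannian $n$-manifold with an isometric action of an $(n-2)$-torus whose orbit space is a reflection orbifold of hyperbolic type. They are the polynomials in the metric and the Killing fields of the torus. On closed manifolds the same holds for conformal Killing tensors, modulo multiples of the metric. In the closed simply connected case this applies to every invariant metric when $n+b_2\ge 7$, and the bound is sharp. In particular, the Chen--Teo gravitational instantons and the Chen--LeBrun--Weber metric have no irreducible Killing tensor of any rank, even locally.
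\end{abstract}

\maketitle

\section{Introduction}

{\em Killing tensors} on a Riemannian manifold are the first integrals of the geodesic flow which are polynomial in the momenta. Those which are not polynomials in the metric and in Killing vector fields are called {\em irreducible}, or hidden symmetries. The best known one is Carter's tensor for the Kerr metric \cite{carter}.

On closed surfaces, topology can rule out Killing tensors. In genus at least $2$ there is no non-trivial analytic integral of an analytic metric (Kozlov \cite{kozlov}) and no non-trivial polynomial integral of a smooth metric (Kolokol'tsov \cite{kol}). Bolotin \cite{bolotin} extended Kozlov's theorem to surfaces with convex boundary. In higher dimensions one asks for similar obstructions, see \cite[Section 3]{bj}. The theorems of Taimanov \cite{taimanov} and Paternain \cite{paternain} concern complete families of integrals, under analyticity or other conditions, and do not describe the individual Killing tensors. For particular Ricci-flat metrics with symmetries, Killing tensors of low rank were studied in \cite{kokkinos,km,valent}, and additional meromorphic integrals of one Zipoy--Voorhees metric were excluded in \cite{mps}.

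Here we solve the problem for metrics on closed simply connected $n$-manifolds which are invariant under a torus of dimension $n-2$, and we obtain the corresponding obstruction for complete metrics. Many Einstein metrics have this symmetry. A test case is the Chen--Teo instanton \cite{ct}. Like the Riemannian Kerr metric, it is Ricci-flat, asymptotically flat, toric and conformally K\"ahler \cite{aa,bg}. As far as we know, it had not been decided whether it has an analogue of Carter's tensor.

Our main result is Theorem \ref{main}. If the orbifold fundamental group of the orbit space contains a non-abelian free group, then the algebra of Killing tensors is freely generated by the metric and the Killing fields of the torus. On a closed manifold these fields also generate the conformal Killing tensors. There is no hypothesis on the rank, on the curvature or on the behaviour at infinity, and the tensors need not be invariant. For closed simply connected manifolds the condition reads $n+b_2\ge7$, and when it fails some invariant metric has a completely integrable geodesic flow (Corollary \ref{dich}). Applications to Einstein metrics, including the Chen--Teo metrics, are given in Corollary \ref{einstein}.

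The proof has three steps. We first extend Kolokol'tsov's theorem to all complete oriented surfaces with non-abelian fundamental group, with no convexity at infinity. This uses Morse's minimal geodesics \cite{morse}, which Bialy \cite{bialy} has applied to integrals on closed surfaces. Next we expand an invariant Killing tensor in powers of the momenta of the torus. The leading coefficients extend across the singular orbits to Killing tensors of the orbit space, and can be removed one after the other. Finally, the Killing tensors of a given rank form a finite dimensional representation of the torus. If $F$ spans an invariant line then $F\bar F$ is invariant, and unique factorization in the cotangent spaces recovers $F$ from $F\bar F$.

\section{Preliminaries}

\subsection{Killing and conformal Killing tensors}

All manifolds are smooth and connected. Let $(M^n,g)$ be a Riemannian manifold, and identify vectors and covectors by $g$. We view complex symmetric tensors as smooth functions on $T^*M$ which are polynomial on the fibres, and denote their algebra by $\P(M)$. The rank of a tensor is its degree, and the metric corresponds to $H(\xi):=|\xi|^2$.

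\begin{defi}
An element $F\in\P(M)$ is a {\em Killing tensor} if the Poisson bracket $\{H,F\}$ vanishes, and a {\em conformal Killing tensor} if $\{H,F\}\in H\P(M)$.
\end{defi}

Both classes are stable under sums, products, complex conjugation and passage to homogeneous components. We write $\K(M)$ for the algebra of Killing tensors, and $\CK(M)$ for the algebra of conformal Killing tensors modulo $H\P(M)$. Each class in $\CK(M)$ has a unique trace-free representative.

Let $n\ge3$. By \cite{bceg}, the Killing tensors of a given rank on an open subset of $M$ correspond bijectively to the parallel sections, over that subset, of a connection constructed from $g$. The same is true for trace-free conformal Killing tensors. We will use the following standard consequences (for the last one, cf.\ \cite{nomizu}).

\begin{lemma}\label{finite}
In each rank, the Killing tensors and the trace-free conformal Killing tensors form finite dimensional spaces. Such a tensor is determined by its restriction to any non-empty open set. If $(M,g)$ is real analytic and simply connected, every such tensor on a connected open subset extends to $M$.
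\end{lemma}

\subsection{Torus actions of cohomogeneity two}

Let $n\ge4$ and $r:=n-2$. Suppose that $(M^n,g)$ is complete and that the torus $\T=\T^r$ acts effectively by isometries.

\begin{defi}
The action is {\em polygonal} if it is not free and all its isotropy groups are connected.
\end{defi}

Assume this from now on. A basis of the Lie algebra of $\T$ defines Killing fields on $M$, that is, linear elements $P_1,\dots,P_r$ of $\K(M)$. Put $P:=(P_1,\dots,P_r)$ and $Z:=\{P=0\}\subset T^*M$.

An isotropy group of dimension $d$ acts faithfully on a slice of dimension $d+2$. Hence $d\le2$, and a neighbourhood of the orbit is equivariantly diffeomorphic to
\begin{equation}\label{model}
\T^{r-d}\times\C^d\times\R^{2-d}
\end{equation}
with the standard action of $\T\cong\T^{r-d}\times\T^d$. Thus $\Sigma:=M/\T$ is a surface with {\em edges} ($d=1$) and {\em corners} ($d=2$). The union $M^\circ$ of the free orbits is open, dense and connected, and $\Sigma^\circ:=M^\circ/\T$ is the interior of $\Sigma$. Over $M^\circ$, the symplectic quotient $Z/\T$ is $T^*\Sigma^\circ$.

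On \eqref{model} we use angles $\phi$, complex coordinates $x_j+iy_j$ for $j\le d$, and real coordinates $x_j$ for $d<j\le2$. Let $p_\phi,p_j,q_j$ be the momenta conjugate to $\phi,x_j,y_j$. After a linear change of basis, the components of $P$ are the $p_\phi$ and
$$L_j:=x_jq_j-y_jp_j,\qquad j\le d.$$
Define $\iota:T^*\R^2\to Z$ by keeping $(x,p)$ and setting $\phi,y,p_\phi,q$ equal to zero. Every $\T$-orbit in $Z$ over \eqref{model} meets the image of $\iota$ in one orbit of the group $\Z_2^d$ of sign changes $(x_j,p_j)\mapsto(-x_j,-p_j)$, $j\le d$.

The function $H\circ\iota$ is a smooth $\Z_2^d$-invariant cometric on $\R^2$, and it induces the quotient metric on $\Sigma^\circ$. The charts $\R^2/\Z_2^d$ therefore make $\Sigma$ a complete Riemannian orbifold, whose edges are mirrors meeting at right angles. We denote by $\P(\Sigma)$ the elements of $\P(\Sigma^\circ)$ whose pull-back to each chart extends smoothly to $T^*\R^2$.

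\begin{defi}
A polygonal action is {\em of hyperbolic type} if the orbifold fundamental group of $\Sigma$ contains a non-abelian free group.
\end{defi}

This condition does not involve the metric. It is made explicit in Section \ref{sc}.

\begin{lemma}\label{cover}
If the action is of hyperbolic type, then $\Sigma$ is finitely covered by a complete oriented smooth surface $S$ with non-abelian fundamental group.
\end{lemma}
\begin{proof}
The two edges at a corner are distinct, as they have different isotropy groups. So we can colour the edges with three colours in such a way that adjacent edges have different colours. Take eight copies of $\Sigma$ indexed by $\Z_2^3$. Whenever two indices differ exactly in the $j$-th entry, glue the two copies along the edges of colour $j$. This gives a smooth surface covering the orbifold $\Sigma$. Let $S$ be a component of its orientation cover. Then $\pi_1(S)$ has finite index in the orbifold fundamental group, so it is not abelian.
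\end{proof}

A covector at $x\in M^\circ$ is determined by its horizontal part, an element of $T^*\Sigma^\circ$, together with the value of $P$. Every invariant $F\in\P(M)$ thus has over $M^\circ$ a unique expansion
$$F=\sum_\a F_\a P^\a,\qquad F_\a\in\P(\Sigma^\circ),$$
where $\a$ runs over multi-indices. The {\em order} of $F$ is the least $|\a|$ for which $F_\a$ is not identically zero (it is $\infty$ if $F=0$). In particular
\begin{equation}\label{H}
H=H_0+G_x(P),
\end{equation}
where $H_0$ is the cometric of $\Sigma$ and the quadratic form $G_x$ is the inverse of the Gram matrix of the Killing fields $P_1,\dots,P_r$ at $x$.

\begin{lemma}\label{gram}
The line spanned by $G_x$ is not constant on $M^\circ$.
\end{lemma}
\begin{proof}
Otherwise, by continuity, the Gram matrix would be a multiple of a fixed invertible matrix at every point of $M$. But over an edge it has rank $r-1\ge1$.
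\end{proof}

The coefficients $F_\a$ may have poles along the edges, as $G_x$ does. The next lemma shows that the leading ones do not.

\begin{lemma}\label{lead}
Let $F\in\P(M)$ be invariant of order $k$, and let $|\a|=k$.
\begin{enumerate}
\item $F_\a$ belongs to $\P(\Sigma)$.
\item $\{H,F\}$ has order at least $k$, and $\{H,F\}_\a=\{H_0,F_\a\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\xi=\iota(x,p)$, with $x$ arbitrary and $p_1p_2\ne0$. At $\xi$ the forms $dp_\phi$ and $dL_j=x_jdq_j-p_jdy_j$ are linearly independent. So $P_1,\dots,P_r$ are part of a coordinate system of $T^*M$ near $\xi$.

The derivatives of $F$ of order less than $k$ vanish on $Z\cap T^*M^\circ$, which is dense in $Z$. By Taylor's formula, near $\xi$ we have $F=\sum_{|\beta|=k}f_\beta P^\beta$ with $f_\beta$ smooth. On $Z\cap T^*M^\circ$ both $f_\a$ and $F_\a$ are equal to $\frac1{\a!}\partial_P^\a F$. Hence $F_\a\circ\iota$ extends smoothly to $\{p_1p_2\ne0\}\subset T^*\R^2$.

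For $x$ in a dense open set, $F_\a\circ\iota$ is a polynomial in $p$ of bounded degree. Its coefficients are fixed linear combinations of its values at finitely many points $p$ with $p_1p_2\neq0$. They therefore extend smoothly to $\R^2$.

(2) Since $\{H,P_j\}=0$, over $M^\circ$ we have $\{H,F\}=\sum_\beta\{H,F_\beta\}P^\beta$. By symplectic reduction, the restriction to $Z$ of the invariant function $\{H,F_\beta\}$ is $\{H_0,F_\beta\}$.
\end{proof}

\begin{lemma}\label{lift}
For every homogeneous $f\in\P(\Sigma)$ there is an invariant homogeneous $\tilde f\in\P(M)$ of the same degree with $\tilde f_0=f$.
\end{lemma}
\begin{proof}
Using an invariant partition of unity, we may work on \eqref{model}. For $j\le d$, the coefficient of $p^\beta$ in $f$ has the parity of $\beta_j$ as a function of $x_j$. By Whitney's theorem on even functions \cite{whitney}, $f$ is a polynomial in $x_jp_j$, $p_j^2$ ($j\le d$) and $p_j$ ($j>d$), whose coefficients are smooth functions of $x_j^2$ ($j\le d$) and $x_j$ ($j>d$). For $j\le d$, replace $x_j^2$, $x_jp_j$ and $p_j^2$ by $x_j^2+y_j^2$, $x_jp_j+y_jq_j$ and $p_j^2+q_j^2$.
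\end{proof}

\section{Killing tensors on complete surfaces}

In this section $S$ is a complete oriented Riemannian surface with non-abelian fundamental group $\Gamma$, and $H_0$ is its cometric. We begin by recalling Kolokol'tsov's argument \cite{kol}.

\begin{lemma}\label{holo}
If $S$ is closed, every conformal Killing tensor of rank $m\ge1$ on $S$ is divisible by $H_0$.
\end{lemma}
\begin{proof}
In a holomorphic coordinate $w$ we have $H_0=\lambda p_wp_{\bar w}$, and the tensor is $ap_w^m+bp_{\bar w}^m$ modulo $H_0$. The conformal Killing equation says that $\partial_{\bar w}a=\partial_wb=0$. So $a$ and $\bar b$ define holomorphic sections of $(T^{1,0}S)^m$, a line bundle of negative degree.
\end{proof}

This fails on open surfaces, where we use minimal geodesics instead. Lemmas \ref{loops} and \ref{ray} adapt arguments of Morse \cite{morse} for closed surfaces.

By uniformization, $\Gamma$ acts on the universal cover $\tilde S$, identified with the disc, as a torsion-free non-elementary Fuchsian group. Such a group contains two hyperbolic elements $\tau,\tau'$ whose axes cross, and the stabilizer of a hyperbolic fixed point is cyclic \cite{beardon}. We choose $\tau$ so that it generates the stabilizer of its attracting fixed point $\tau^+$. It then generates its own centralizer.

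All distances and geodesics below refer to the given metric, not to the hyperbolic one. The displacement function $\delta(y):=d(y,\tau y)$ descends to the cylinder $C:=\tilde S/\langle\tau\rangle$.

\begin{lemma}\label{proper}
The sets $\{\delta\le L\}$ are compact in $C$.
\end{lemma}
\begin{proof}
Suppose $\delta(y)\le L$. The $\tau$-translates of a shortest segment from $y$ to $\tau y$ form a curve joining the two fixed points of $\tau$. This curve meets the hyperbolic axis of $\tau'$, whose image in $S$ is compact. So the image of $y$ lies within distance $L$ of a fixed compact set.

By completeness, $y=\eta z$ with $\eta\in\Gamma$ and $z$ in a compact set $B\subset\tilde S$ depending only on $L$. The element $\eta^{-1}\tau\eta$ moves a point of $B$ by at most $L$, so it belongs to a finite subset of $\Gamma$. Hence $\eta$ lies in one of finitely many cosets $\langle\tau\rangle\eta_j$.
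\end{proof}

In particular $\delta$ attains a minimum $\ell>0$. The compact set $A:=\{\delta=\ell\}\subset C$ is the union of the shortest loops of winding number $1$. These are closed geodesics, which we call {\em minimal loops}.

\begin{lemma}\label{loops}
For every $y\in\tilde S$ and $k\ge1$,
\begin{equation}\label{ineq}
d(y,\tau^ky)\ge(k-1)\ell+\delta(y).
\end{equation}
The minimal loops are simple, pairwise disjoint, and lift to minimizing lines in $\tilde S$. Each end of $C$ has a neighbourhood which is an open half-cylinder disjoint from $A$ and bounded by a minimal loop.
\end{lemma}
\begin{proof}
Consider a loop in $C$ based at the image of $y$, with winding number $k$. After an arbitrarily small change of length it has finitely many self-intersections. Erase simple closed subloops one at a time until only the base point is left. Each of them has winding number $0$ or $\pm1$. So at some stage the remaining based loop has winding number $1$, and by then at least $k-1$ loops of winding number $1$ have been erased. This proves \eqref{ineq}.

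The same procedure shows that minimal loops are simple, and \eqref{ineq} shows that their lifts are minimizing. Two such lifts which meet at $y$ also meet at $\tau y$, so they coincide.

Finally, take a proper path from a point of $A$ to a given end, and let $\g$ be the minimal loop through its last point in $A$. Another minimal loop between $\g$ and that end would meet the path later, which is impossible.
\end{proof}

\begin{lemma}\label{ray}
Let $C^+$ be one of these two half-cylinders, with boundary $\g$, and let $y\in\tilde S$ lie over $C^+$. There is a unit speed geodesic ray $\s$ starting at $y$ such that
\begin{enumerate}
\item $\s(t)$ converges to $\tau^+$ in the closed disc;
\item the velocities of the projection of $\s$ to $C$ accumulate at a velocity of $\g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde\g$ be the unit speed lift of $\g$, with $\tilde\g(t+\ell)=\tau\tilde\g(t)$. Let $\s_k$ be a shortest segment from $y$ to $\tilde\g(k\ell)$. As $\tilde\g$ is a minimizing line which does not contain $y$, the segment $\s_k$ meets it only at its endpoint. A subsequence therefore converges to a ray $\s$ lying over $C^+\cup\g$. The Busemann function $b(z):=\lim_{t\to\infty}(d(z,\tilde\g(t))-t)$ is $1$-Lipschitz and satisfies
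\begin{equation}\label{bus}
b(\tau z)=b(z)-\ell,\qquad b(\s(t))=b(y)-t.
\end{equation}

Put $a:=d(y,\tilde\g(0))$ and let $z\in\s_k$. Follow $\s_k$ from $z$ to $\tilde\g(k\ell)$, go to $\tau^ky$, and follow $\tau^k\s_k$ to $\tau^kz$. This path has length at most $k\ell+2a$, so $\delta(z)\le\ell+2a$ by \eqref{ineq}. The same bound holds on $\s$. By Lemma \ref{proper} we can write $\s(t)=\tau^{k(t)}z_t$ with $z_t$ in a compact subset of $\tilde S$. By \eqref{bus}, $k(t)\to+\infty$, which proves (1).

Now let $z\in C$ be the limit of the projections of $\s(t_j)$, where $t_j\to\infty$. We may assume that $t_{j+1}-t_j\to\infty$. There are integers $k_j$ such that
$$\varepsilon_j:=d\big(\s(t_{j+1}),\tau^{k_j}\s(t_j)\big)\to0.$$
By \eqref{bus}, $|t_{j+1}-t_j-k_j\ell|\le\varepsilon_j$. So for large $j$ we have $k_j\ge1$ and
$$d\big(\s(t_j),\tau^{k_j}\s(t_j)\big)\le k_j\ell+2\varepsilon_j.$$
Then \eqref{ineq} gives $\delta(\s(t_j))\le\ell+2\varepsilon_j$. Hence $z\in A\cap(C^+\cup\g)=\g$.

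Since the projection of $\s$ stays in a compact set, its velocities have an accumulation point $v$ as $t\to\infty$. We have just shown that the geodesic with initial velocity $v$ is contained in $\g$. By \eqref{bus}, $b$ decreases along its lift, so $v$ is a velocity of $\g$.
\end{proof}

\begin{prop}\label{surface}
Every Killing tensor on $S$ is a polynomial in $H_0$.
\end{prop}
\begin{proof}
Let $F$ be a homogeneous Killing tensor and let $x\in S$. Since $\langle\tau\rangle$ has infinite index in $\Gamma$, the point $x$ has infinitely many preimages in $C$. The complement of the two half-cylinders is compact, so one of them, $C^+$, contains infinitely many of these preimages.

For each of them choose a lift $y\in\tilde S$ and a ray $\s_y$ as in Lemma \ref{ray}, and let $v_y\in T_xS$ be the projection of $\dot\s_y(0)$. By Lemma \ref{ray}(2), $F(v_y)$ equals the constant value of $F$ along $\g$.

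Suppose that $y'=\eta y$ with $\eta\in\Gamma$, and that $v_{y'}=v_y$. Then $\s_{y'}=\eta\s_y$, so $\eta$ fixes $\tau^+$ by Lemma \ref{ray}(1). Thus $\eta\in\langle\tau\rangle$, and $y,y'$ have the same image in $C$.

So $F$ takes the same value at infinitely many points of the unit circle of $T_xS$. Being a polynomial, it is constant on this circle. On the unit tangent bundle, $F$ is therefore a function of the base point. As it is constant along geodesics, it is constant.
\end{proof}

\section{Simply connected manifolds of cohomogeneity two}\label{sc}

We now identify the actions of hyperbolic type when $M$ is simply connected. Let $N$ be the number of corners of $\Sigma$. For $n=4$ it is the number of fixed points.

\subsection{The orbifold fundamental group}

\begin{lemma}\label{cox}
A polygonal action on a simply connected manifold $M$ is of hyperbolic type if $M$ is closed and $N\ge5$, or if $M$ is non-compact and $N\ge3$.
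\end{lemma}
\begin{proof}
The orbits are connected, so the surface underlying $\Sigma$ is simply connected. Either it is a closed disc, or it is non-compact and its boundary components are lines. The orbifold fundamental group has a generator $s_e$ for each edge $e$, with relations $s_e^2=1$, and $s_es_f=s_fs_e$ whenever $e$ and $f$ meet at a corner. Any subset of the generators spans a retract, which has the induced presentation.

Suppose that a boundary component is a circle with at least five corners, or a line with at least three. Then four consecutive edges generate the reflection group of a hyperbolic quadrilateral with three right angles and one ideal vertex. Otherwise there are at least two boundary components, one of which has a corner, and we obtain the subgroup $\Z_2^2*\Z_2$. Both groups contain non-abelian free groups.
\end{proof}

\subsection{Closed manifolds}\label{closed}

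Effective actions of $\T^{n-2}$ on closed simply connected $n$-manifolds, $n\ge4$, are described in \cite{or,kmp,oh}, see also \cite{gk}. We recall what we need.

\smallskip

$\bullet$ The action is polygonal and $\Sigma$ is a polygon, with $N=n-2+b_2(M)$.

\smallskip

$\bullet$ The isotropy circles of the $N$ edges generate $\T$.

\smallskip

$\bullet$ The cyclic sequence of these circles determines $M$ up to equivariant diffeomorphism.

\smallskip

The following examples are obtained by the submersion method of Paternain and Spatzier \cite{ps}.

\begin{lemma}\label{examples}
If $N\le4$, then $M$ has an invariant metric with an invariant Killing tensor $Q$ of rank $2$ which is functionally independent of $H,P_1,\dots,P_r$.
\end{lemma}
\begin{proof}
For $N=2,3,4$, let $Y$ be $S^4\subset\C^2\times\R$, $S^5\subset\C^3$ or $S^3\times S^3\subset\C^4$ respectively, with its standard metric and $\T^N$-action. Its orbit space is an $N$-gon, whose edges have the coordinate circles as isotropy groups. Mapping these circles isomorphically, in cyclic order, onto the isotropy circles of $M$ defines a surjection $\T^N\to\T$. By \eqref{model} it is injective on each isotropy group, so its kernel $K$ acts freely on $Y$. The $\T$-manifold $Y/K$ has the same sequence of isotropy circles as $M$, so we may identify it with $M$. We give it the submersion metric.

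The group $\mathrm{SO}(4)$ acts isometrically on $Y$ through the first two complex coordinates. Its Casimir function is a $\T^N$-invariant Killing tensor, which descends by symplectic reduction to an invariant Killing tensor $Q$ on $M$. For $N\le3$, $Q_0$ is the square of a rotation field of the round $2$-sphere. For $N=4$ it is the square of a parallel field on a flat torus. In both cases $Q_0$ and $H_0$ are independent.
\end{proof}

\section{Killing tensors for actions of hyperbolic type}

Throughout this section, until Corollary \ref{forms} included, $(M^n,g)$ is complete, $n\ge4$, and $\T$ acts by a polygonal action of hyperbolic type. Elements of $\P(\Sigma)$ lift to smooth tensors on the surface $S$ of Lemma \ref{cover}.

\begin{lemma}\label{inv}
Every invariant Killing tensor is a polynomial in $H$ and $P$. If $M$ is closed, every invariant conformal Killing tensor is congruent modulo $H$ to a polynomial in $P$.
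\end{lemma}
\begin{proof}
Let $F\ne0$ be invariant, homogeneous of degree $m$, and of order $k\le m$. In both cases it suffices to raise the order by subtracting a tensor of the required form, because an element of degree $m$ and order greater than $m$ is zero. Below, $\a$ runs over the multi-indices with $|\a|=k$.

Let $F$ be Killing. By Lemma \ref{lead}, each $F_\a$ lifts to a Killing tensor on $S$. By Proposition \ref{surface}, $m-k=2s$ is even and $F_\a=c_\a H_0^s$ with $c_\a\in\C$. By \eqref{H}, the Killing tensor $F-\sum c_\a H^sP^\a$ has order greater than $k$.

Now let $M$ be closed and $\{H,F\}=HE$. Then $E$ is invariant, and has the same order as $HE$ by \eqref{H}. Lemma \ref{lead} gives $\{H_0,F_\a\}=H_0E_\a$, with $F_\a,E_\a\in\P(\Sigma)$.

If $k=m$, the left hand side is linear in the momenta, so it vanishes. The functions $F_\a$ are then constant, and $F$ is a polynomial in $P$. If $k<m$, Lemma \ref{holo} gives $F_\a=H_0f_\a$ with $f_\a\in\P(\Sigma)$. With $\tilde f_\a$ as in Lemma \ref{lift}, the conformal Killing tensor $F-H\sum\tilde f_\a P^\a$ has order greater than $k$.
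\end{proof}

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\ge4$, be a complete Riemannian manifold with an isometric polygonal action of $\T^{n-2}$ of hyperbolic type. Then:
\begin{enumerate}
\item $\K(M)$ is the polynomial algebra $\C[H,P_1,\dots,P_{n-2}]$.
\item If $M$ is closed, $\CK(M)$ is the polynomial algebra $\C[P_1,\dots,P_{n-2}]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $x\in M^\circ$. Choose orthonormal coordinates $u_1,u_2$ on the horizontal plane at $x$, and put $u:=u_1+iu_2$. The ring of polynomials on $T_x^*M$ is $R:=\C[u,\bar u,P]$, and $H=u\bar u+G_x(P)$. So $H,P_1,\dots,P_r$ are algebraically independent, and $P_1,\dots,P_r$ remain so modulo $H$. It remains to show that they generate.

Give $u,\bar u,P_j$ the weights $1,-1,0$. The part of weight $0$ of $R$ is $\C[H,P]$. For $l>0$, the parts of weights $l$ and $-l$ are $u^l\C[H,P]$ and $\bar u^l\C[H,P]$.

(1) By Lemma \ref{finite}, the Killing tensors of a given rank form a finite dimensional complex representation of $\T$, which is a sum of invariant lines. Let $F$ span such a line. Then $F\bar F$ is invariant, so by Lemma \ref{inv}
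$$F\bar F=\Phi(H,P)$$
for a non-zero polynomial $\Phi$ with constant coefficients.

In a $\Z$-graded domain, the factors of a non-zero homogeneous element are homogeneous. Hence $F_x$ equals $u^l\Psi_x(H,P)$ or $\bar u^l\Psi_x(H,P)$, for some $l=l(x)\ge0$ and some polynomial $\Psi_x$. This yields the following identity in $\C[H,P]$:
\begin{equation}\label{factor}
\Phi=(H-G_x(P))^{l}\,\Psi_x\bar\Psi_x.
\end{equation}

Up to scalars, $\Phi$ has only finitely many divisors. So if $l(x)>0$, the line spanned by $G_x$ belongs to a fixed finite set. This line depends continuously on $x$, and it is not constant on the connected manifold $M^\circ$ by Lemma \ref{gram}. Therefore $l=0$ on some open ball $U\subset M^\circ$.

On $U$, the polynomial $\Psi_x$ depends smoothly on $x$ and divides $\Phi$. Thus $F=f\,\Psi(H,P)$ over $U$, with $\Psi\ne0$ a fixed polynomial and $f$ a smooth function. The Killing equation becomes $\Psi(H,P)\{H,f\}=0$, so $f$ is constant. By Lemma \ref{finite}, $F=f\,\Psi(H,P)$ on all of $M$.

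(2) Since $n\ge3$, the quadratic form $H$ is irreducible. So $R/(H)$ is again a graded domain, with parts $\C[P]$, $u^l\C[P]$ and $\bar u^l\C[P]$. Let $F$ be a homogeneous trace-free conformal Killing tensor spanning an invariant line. By Lemma \ref{inv}, $F\bar F\equiv\Phi(P)$ modulo $H$, and $\Phi\ne0$ because $R/(H)$ is a domain.

The argument above now gives \eqref{factor} in $\C[P]$, with $H$ replaced by $0$. As before, $F\equiv f\,\Psi(P)$ modulo $H$ over some ball. Then $H$ divides $\Psi(P)\{H,f\}$, so it divides the linear form $\{H,f\}$. Hence $f$ is constant, and we conclude by Lemma \ref{finite}.
\end{proof}

\begin{cor}
Let $V$ be an invariant smooth function. Every differential operator commuting with $\Delta+V$ is a polynomial in $\Delta+V$ and the Killing fields of $\T$.
\end{cor}
\begin{proof}
Its principal symbol is a Killing tensor. By Theorem \ref{main}(1) we can lower the order of the operator by subtracting such a polynomial, and we argue by induction.
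\end{proof}

Recall that a $2$-form $\o$ is conformal Killing if $\nabla_X\o=X\wedge\theta+X\lrcorner\beta$ for some $1$-form $\theta$ and $3$-form $\beta$.

\begin{cor}\label{forms}
If $M$ is closed, oriented and $4$-dimensional, its conformal Killing $2$-forms are either all self-dual or all anti-self-dual. Unless $g$ is half conformally flat, they form a space of dimension at most $1$.
\end{cor}
\begin{proof}
We use three facts from \cite[Section 3]{abm}. The self-dual and anti-self-dual parts of a conformal Killing $2$-form are conformal Killing. A non-zero conformal Killing form is non-zero on a dense open set. Two linearly independent self-dual ones force $W^+=0$. So it suffices to exclude a conformal Killing form $\o=\o_++\o_-$ with both parts non-zero.

Along a geodesic with velocity $v$ we have $\nabla_v(v\lrcorner\o)=|v|^2\theta-\theta(v)v$. Hence $F(v):=|v\lrcorner\o|^2$ is a conformal Killing tensor, and $F\equiv\Phi(P)$ modulo $H$ for a quadratic form $\Phi$. On the other hand $F\equiv2g(v\lrcorner\o_+,v\lrcorner\o_-)$. Where both $\o_\pm$ are non-zero, this form has two distinct eigenvalues, each of multiplicity $2$. The horizontal plane lies in the kernel of $\Phi(P)$. So $\Phi$ is a non-zero multiple of $G_x$ on a dense subset of $M^\circ$, contradicting Lemma \ref{gram}.
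\end{proof}

For closed simply connected manifolds we obtain a complete answer.

\begin{cor}\label{dich}
Let $\T^{n-2}$ act effectively on a closed simply connected manifold $M^n$, $n\ge4$. Exactly one of the following holds:
\begin{enumerate}
\item $n+b_2(M)\ge7$. For every invariant metric, $\K(M)=\C[H,P]$ and $\CK(M)=\C[P]$.
\item $n+b_2(M)\le6$. Some invariant metric has a geodesic flow which is completely integrable by Killing tensors of rank at most $2$.
\end{enumerate}
\end{cor}
\begin{proof}
By Section \ref{closed}, the two cases are $N\ge5$ and $N\le4$. The first follows from Lemma \ref{cox} and Theorem \ref{main}, the second from Lemma \ref{examples}.
\end{proof}

\begin{cor}\label{einstein}
Let $(M,g)$ be one of the following:
\begin{enumerate}
\item a Chen--Teo instanton \cite{ct}, or one of the toric Ricci-flat instantons of Li and Sun \cite{ls} with $b_2\ge2$;
\item a closed simply connected $\T^2$-invariant Einstein $4$-manifold with $b_2\ge3$, such as the Chen--LeBrun--Weber metric \cite{clw} on $\CP^2\#2\overline{\CP}{}^2$ or the K\"ahler--Einstein metric on $\CP^2\#3\overline{\CP}{}^2$;
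\item a toric Sasaki--Einstein metric on $\#k(S^2\times S^3)$ with $k\ge2$, see \cite{cfo}.
\end{enumerate}
Then every Killing tensor on a connected open subset of $M$ is a polynomial in $H$ and $P$. In cases (2) and (3), every conformal Killing tensor on such a subset is a polynomial in $P$ modulo $H$.
\end{cor}
\begin{proof}
The manifolds in (1) are complete and simply connected, and their actions are polygonal with $b_2+1\ge3$ fixed points. The Chen--Teo metrics are those with $b_2=2$, see \cite{ls}. So Lemma \ref{cox} and Theorem \ref{main}(1) apply. Cases (2) and (3) fall under Corollary \ref{dich}(1). Einstein metrics are real analytic \cite{dk}, so local solutions extend to $M$ by Lemma \ref{finite}.
\end{proof}

Separation of variables in the Hamilton--Jacobi equation produces $n$ independent Killing tensors of rank at most $2$ \cite{benenti}. It is therefore impossible, in any coordinates and on any open set, for all these metrics. By \cite{bg}, the toric Hermitian non-K\"ahler ALF instantons are the Kerr, Taub--NUT, Taub-bolt and Chen--Teo metrics. The first three are integrable, by Carter's tensor or by their $\mathrm{U}(2)$-symmetry. Thus the Chen--Teo family is the only one in this list which is not integrable by Killing tensors.

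Our arguments need a two-dimensional orbit space. They do not decide whether, in dimension at least $3$, the topology of a closed manifold can exclude irreducible Killing tensors for all metrics, with no assumption of symmetry.

\end{document}
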